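\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}

\title{The Goldman Lie Algebra Is Not Finitely Generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in characteristic zero the Goldman Lie algebra of every compact oriented surface with non-abelian fundamental group has an infinite dimensional abelianization. Hence it is not finitely generated, unlike the Goldman Lie algebra of the torus.

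For closed surfaces of genus at least two we prove more: no non-central ideal lies in a finitely generated subalgebra. In particular, the commutator subalgebra is not finitely generated either. We also show that the mapping class group acts trivially on the abelianization, and for every $s$ we construct non-trivial automorphisms which fix all loops with at most $s$ double points.
\end{abstract}

\maketitle

%
\section{Introduction}
%

Let $F$ be a compact connected oriented surface with fundamental group $\pi$, and let $\K$ be a field of characteristic zero. By a loop we mean a free homotopy class of oriented closed curves in $F$, that is, the conjugacy class $|\gamma|$ of an element $\gamma\in\pi$. (We omit the bars when no confusion can arise.) The Goldman Lie algebra $\g=\g(F)$ is the $\K$-vector space with the loops as a basis and with the bracket
\begin{equation}\label{e-bracket}
[\alpha,\beta]=\sum_{p\in\alpha\cap\beta}\ve(p;\alpha,\beta)\,|\alpha_p\beta_p|.
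\end{equation}
Here $\alpha$ and $\beta$ are represented by transverse curves, $\ve(p;\alpha,\beta)$ is the sign of their intersection at $p$, and $\alpha_p,\beta_p$ are these curves based at $p$. Goldman found (\ref{e-bracket}) by computing the Poisson brackets of trace functions on character varieties, \cite{Go}. In this paper we decide for which surfaces $\g$ is a finitely generated Lie algebra.

A good deal is known about the topology encoded by the bracket. For example, it computes the geometric intersection numbers with simple loops, \cite{Ch1}, and it recognizes homeomorphisms among homotopy equivalences, \cite{Ga}. Less is known about $\g$ as an abstract Lie algebra. Its center was determined in \cite{Et,Ka}, but the question of its finite generation, cf. \cite{Ch2,KKT}, has to our knowledge remained open for every closed surface of genus at least two.

The known results on this question come from the homological Goldman Lie algebra, the quotient of $\g$ in which homologous loops are identified. Kawazumi, Kuno and Toda proved that this quotient is finitely generated when the intersection form of $F$ is non-degenerate, \cite{KKT}. For the torus the quotient is $\g$ itself, so there the answer is positive.

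We show that it is negative for all surfaces with non-abelian $\pi$. Averaging traces over the $n$-dimensional unitary representations of $\pi$ gives a functional on $\g$ which vanishes on brackets, and the polynomial identities of matrices show that these functionals are independent. In the second part of the paper we use the Turaev cobracket to turn such functionals into derivations of $\g$. These derivations rule out finite generation for every non-central ideal as well.

%
\section{Main results}
%

Reversing the orientation of loops is an automorphism of $\g$. Its fixed subalgebra $\g^+$ is Goldman's Lie algebra of unoriented loops, \cite{Go}. We denote the trivial loop by $\one$. It is central in $\g$.

\begin{theorem}[Proof in Sec. \ref{s-proof1}]\label{main}
If $\pi$ is non-abelian, then $\g/[\g,\g]$ and $\g^+/[\g^+,\g^+]$ are infinite dimensional. Consequently, neither $\g$ nor $\g^+$ is finitely generated.
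\end{theorem}

There are four other surfaces. For the sphere and the disk $\g=\K\one$, and for the annulus $\g$ is abelian and infinite dimensional. For the torus,
$$[(p,q),(r,s)]=(ps-qr)\,(p+r,q+s),$$
and $\g$ is generated by $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$. Hence we have:

\begin{corollary}
$\g(F)$ is finitely generated if and only if $F$ is a sphere, a disk or a torus.
\end{corollary}

\begin{remark}\label{r-hom}
For $a\in H_1(F;\Z)$, let $e_a:\g\to\K$ be equal to $1$ on the loops of class $a$ and to $0$ on all other loops. By (\ref{e-bracket}), $e_a$ vanishes on $[\g,\g]$ whenever $a$ lies in the radical of the intersection form. This settles the case of two or more boundary components at once. For a closed surface it yields only the functional $e_0$.
\end{remark}

In the rest of this section $F$ is closed and of genus at least two. Although the abelianization of $\g$ is large, the image of a loop in it depends only on the topological type of that loop:

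\begin{theorem}[Proof in Sec. \ref{s-proof2}]\label{ab}\ \\
(1) Every loop which is not null-homologous belongs to $[\g,\g]$.\\
(2) The mapping class group of $F$ acts trivially on $\g/[\g,\g]$.
\end{theorem}

One could hope that the abelianization is the only obstruction, so that $[\g,\g]$, or some smaller ideal, is finitely generated. This is not so. Call a closed curve generic if it is an immersion whose only multiple points are transverse double points. Let $V_s\subset\g$ be the span of the loops which have a generic representative with at most $s$ double points, and let $\g_s$ be the Lie subalgebra generated by $V_s$.

\begin{theorem}[Proof in Sec. \ref{s-proof3}]\label{ideals}
For every $s\geq0$, the only ideals of $\g$ contained in $\g_s$ are $0$ and $\K\one$.
\end{theorem}

\begin{corollary}
No ideal of $\g$ other than $0$ and $\K\one$ is contained in a finitely generated subalgebra. In particular, no term of the derived series or of the lower central series of $\g$ is a finitely generated Lie algebra.
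\end{corollary}

\begin{proof}
Every finitely generated subalgebra lies in some $\g_s$. If $c$ and $d$ are simple curves meeting once, then $[cd,d^{-1}]=\pm c$. Thus every non-separating simple loop is, up to sign, the bracket of two such loops. These loops therefore belong to all terms of both series.
\end{proof}

The same method produces automorphisms of $\g$ which do not come from the surface.

\begin{theorem}[Proof in Sec. \ref{s-proof3}]\label{aut}
For every $s\geq0$ there is a non-trivial automorphism of the Lie algebra $\g$ which fixes $V_s$ pointwise, commutes with the mapping class group, and is not induced by any permutation of the loops.
\end{theorem}

\begin{problem}
Find a basis of $\g/[\g,\g]$. Is the Lie algebra $[\g,\g]$ perfect?
\end{problem}

%
\section{Invariant functionals and unitary representations}
%

We call a linear functional on $\g$ invariant if it vanishes on $[\g,\g]$. In this section $\K=\C$. Every loop $\gamma$ defines the trace function $\tau_\gamma(\rho)=\Tr\rho(\gamma)$ on $\Hom(\pi,U(n))$, and we define $\tau_x$ for $x\in\g$ by linearity. Our invariant functionals come from the following statement.

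\begin{proposition}[Proof in Sec. \ref{s-proof1}]\label{measure}
Let $\pi$ be non-abelian. For every $n\geq1$ there is a Borel probability measure $\mu_n$ on $\Hom(\pi,U(n))$ such that\\
(1) the functional $f_n(x)=\int\tau_x\,d\mu_n$ is invariant, and\\
(2) the support of $\mu_n$ contains an irreducible representation.
\end{proposition}

The reason to expect (1) is that a Poisson bracket has zero integral over a closed symplectic manifold. The moduli spaces in question are singular, so we do not argue in that way. We work with Haar measure for a surface with boundary and then let the boundary holonomy tend to the identity. Limits of this kind are familiar from two-dimensional gauge theory, \cite{Wi}, and the averages of trace functions over these moduli spaces are studied for large $n$ in \cite{Ma}. The idea of probing $\g$ by representations of all dimensions at once is due to Etingof, who used it to find the center, \cite{Et}.

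Part (2) is what separates higher genus from the torus, whose fundamental group has no irreducible representations of dimension $n>1$.

%
\section{The Turaev cobracket and derivations}
%

Let $F$ be closed and of genus at least two. The functional $e_0$ of Remark \ref{r-hom} splits $\g$ into a direct sum of ideals, $\g=\K\one\oplus\Ker e_0$. We identify $\g/\K\one$ with $\Ker e_0$ by the projection $x\mapsto\bar x=x-e_0(x)\one$.

A double point $p$ cuts a generic curve $\gamma$ into two closed curves $\gamma_p'$ and $\gamma_p''$, which we call its halves at $p$. We order them so that their initial velocities at $p$ form a positive basis. Turaev proved in \cite{Tu} that
$$\delta(\gamma)=\sum_p\ \overline{\gamma_p'}\otimes\overline{\gamma_p''}-\overline{\gamma_p''}\otimes\overline{\gamma_p'}$$
depends only on the homotopy class of $\gamma$, and that
\begin{equation}\label{e-cocycle}
\delta([x,y])=x\cdot\delta(y)-y\cdot\delta(x),
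\end{equation}
where $x\cdot(a\otimes b)=[x,a]\otimes b+a\otimes[x,b]$.

For an invariant functional $f$ with $f(\one)=0$, define $D_f=(f\otimes\mathrm{id})\circ\delta:\g\to\g$. Explicitly,
\begin{equation}\label{e-D}
D_f(\gamma)=\sum_p\ f(\gamma_p')\,\overline{\gamma_p''}-f(\gamma_p'')\,\overline{\gamma_p'}.
\end{equation}

\begin{lemma}\label{der}
(1) $D_f$ is a derivation of $\g$.\\
(2) $D_f(V_s)\subset V_{s-1}$ for all $s\geq 0$, where $V_{-1}=0$.\\
(3) If $f$ vanishes on $V_s$, then so does $D_f$.
\end{lemma}

\begin{proof}
Since $f$ is invariant, $f\otimes\mathrm{id}$ sends $x\cdot(a\otimes b)$ to $[x,f(a)b]$. Applying it to (\ref{e-cocycle}) gives (1). After its corner is rounded, a half of a generic curve is a generic curve with fewer double points. Since $\one\in V_0$, this gives (2) and (3).
\end{proof}

The main point is that these derivations have a large image.

\begin{proposition}[Proof in Sec. \ref{s-proof3}]\label{image}
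Let $f\neq0$ be an invariant functional with $f(\one)=0$. Every non-separating simple closed curve $c$ can be oriented so that $c^N\in D_f(\g)$ for all sufficiently large $N$.
\end{proposition}

%
\section{Proofs of Proposition \ref{measure} and of Theorem \ref{main}}
\label{s-proof1}
%

Let $\K=\C$ and assume first that $\partial F\neq\emptyset$. Then $F$ is a disk $\Delta$ with $r$ untwisted bands attached. The oriented cores of the bands give free generators $x_1,\dots,x_r$ of $\pi$, and $u_j=\rho(x_j)$ identifies $\Hom(\pi,U(n))$ with $U(n)^r$. Let $d\rho$ be the Haar probability measure on this group.

The proof of the next lemma uses the ribbon graph form of Goldman's Poisson bracket, which goes back to Fock and Rosly, \cite{FR}, cf. also \cite{AKM}. We derive what we need directly.

\begin{lemma}\label{haar}
Let $\partial\in\pi$ represent a boundary component, and let $w=\phi(\tau_\partial+\tau_{\partial^{-1}})$ for a smooth function $\phi:\mathbb R\to\mathbb R$. Then for all loops $\alpha,\beta$,
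$$\int\tau_{[\alpha,\beta]}\,w\,d\rho=0.$$
\end{lemma}

\begin{proof}
The $j$th band meets $\partial\Delta$ in two intervals, which we call its ends: $x_j$ leaves $\Delta$ through the end $j^+$ and returns through the end $j^-$. Let $\{\xi_a\}$ be an orthonormal basis of $\mathfrak u(n)$ for the form $-\Tr(\xi\xi')$. Then for all complex matrices $A,B$,
\begin{equation}\label{e-cas}
\sum_a\Tr(\xi_aA)\Tr(\xi_aB)=-\Tr(AB).
\end{equation}
For every end $h$ let $X^h_a$ be the vector field on $U(n)^r$ generating the flow $u_j\mapsto e^{t\xi_a}u_j$ if $h=j^+$, and the flow $u_j\mapsto u_je^{-t\xi_a}$ if $h=j^-$. These fields preserve $d\rho$, and the fields belonging to different ends commute.

We may assume that $\alpha,\beta\neq\one$. Split each band lengthwise into two strips. Draw $\alpha$ in the left strips and $\beta$ in the right strips, joining their strands by straight chords of $\Delta$. Then $\alpha$ and $\beta$ meet only in $\Delta$. For a chord $c$ of $\alpha$, running from $c^-$ to $c^+$, let $\alpha_c\in\pi$ be the word read along $\alpha$ starting at $c$. Let $m_h(c)$ be the number of points of $\{c^+\}\cap h$ minus that of $\{c^-\}\cap h$. We use the same notation for the chords $d$ of $\beta$. By the Leibniz rule,
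\begin{equation}\label{e-X}
X^h_a\tau_\alpha=\sum_c m_h(c)\Tr(\xi_a\,\rho(\alpha_c)).
\end{equation}

Order $\partial\Delta$ counterclockwise, starting from a point outside the ends. Put $\sigma(P,Q)=1$ if $P$ precedes $Q$, and $\sigma(P,Q)=-1$ if $Q$ precedes $P$. Inspecting the possible orders of four points shows that the algebraic intersection number of two chords is
$$c\cdot d=\tfrac12\left(\sigma(c^+,d^+)-\sigma(c^+,d^-)-\sigma(c^-,d^+)+\sigma(c^-,d^-)\right).$$
If $P$ is a point of $\alpha$ in the end $h$ and $Q$ is a point of $\beta$ in the end $l$, then $\sigma(P,Q)$ depends only on $h$ and $l$. Denote it by $\sigma_{hl}$. By (\ref{e-cas}) and (\ref{e-X}),
$$\tau_{[\alpha,\beta]}=\sum_{c,d}(c\cdot d)\Tr\rho(\alpha_c\beta_d)
=-\frac12\sum_{h,l}\sigma_{hl}\sum_aX^h_a\tau_\alpha\cdot X^l_a\tau_\beta.$$

The terms with $h=l$ cancel in pairs. Indeed, the two strips of an untwisted band meet $\partial\Delta$ in opposite orders at its two ends, so $\sigma_{j^+j^+}=-\sigma_{j^-j^-}$. The corresponding sums over $a$ are equal, because $\{X_a^{j^+}\}$ and $\{X_a^{j^-}\}$ are orthonormal frames of the same bi-invariant metric on the $j$th factor. Hence $\tau_{[\alpha,\beta]}=\{\tau_\alpha,\tau_\beta\}$, where
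$$\{\varphi,\psi\}=-\frac12\sum_{h\neq l}\sigma_{hl}\sum_aX^h_a\varphi\cdot X^l_a\psi$$
for smooth functions $\varphi,\psi$ on $U(n)^r$.

For $h\neq l$ we have $\sigma_{hl}=-\sigma_{lh}$, while
$$\int X^h_a\varphi\cdot X^l_a\psi\,d\rho=-\int(X^l_aX^h_a\varphi)\,\psi\,d\rho$$
is symmetric in $h$ and $l$. Therefore $\int\{\varphi,\psi\}\,d\rho=0$ for all $\varphi,\psi$. Finally, $[\alpha,\partial^{\pm1}]=0$, so $\{\tau_\alpha,w\}=0$ by the chain rule. Thus $\tau_{[\alpha,\beta]}\,w=\{\tau_\alpha,w\tau_\beta\}$, and its integral vanishes.
\end{proof}

\noindent{\bf Proof of Proposition \ref{measure}:}
Fix $A,B\in U(n)$ which generate an irreducible subgroup, for example a diagonal matrix with distinct eigenvalues and a cyclic permutation matrix.

If $\partial F\neq\emptyset$, let $\mu_n$ be the Haar measure. Then (1) is Lemma \ref{haar} for $w=1$, and (2) holds since $r\geq2$.

Now let $F$ be closed of genus $g\geq2$, and let $F_0$ be $F$ with an open disk removed. Choose the bands of $F_0$ in the standard way, so that $\partial=\prod_{i=1}^g(x_{2i-1},x_{2i})$, where $(u,v)=uvu^{-1}v^{-1}$. Then $\Hom(\pi,U(n))=R^{-1}(I)$ for the map
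$$R:U(n)^{2g}\to SU(n),\qquad R(\rho)=\rho(\partial).$$
We need two standard properties of $R$.

(a) The measure $R_*(d\rho)$ has a bounded density with respect to the Haar measure of $SU(n)$. Since scalar factors do not affect commutators, we can compute this measure with $SU(n)^{2g}$ in place of $U(n)^{2g}$. Let $\theta$ be an irreducible representation of $SU(n)$, of dimension $d_\theta$ and with character $\chi_\theta$. By Schur orthogonality, the average of $\theta((u,v))$ over $u$ and $v$ is $d_\theta^{-2}I$. Hence the average of $\theta(R(\rho))$ is $d_\theta^{-2g}I$, and the Fourier series of $R_*(d\rho)$ is $\sum_\theta d_\theta^{1-2g}\chi_\theta$. If the highest weight of $\theta$ has coordinates $a_1,\dots,a_{n-1}$ in the basis of fundamental weights, then $d_\theta\geq\prod(a_i+1)$ by Weyl's dimension formula. So the series converges uniformly, and its sum is bounded by
$$\sum_\theta d_\theta^{2-2g}\leq C:=\zeta(2)^{n-1}.$$

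(b) $R$ is a submersion at the irreducible representation
$$\rho_0=(A,B,B,A,I,\dots,I)\in R^{-1}(I).$$
To see this, replace the first two entries by $Ae^{t\xi}$ and $Be^{t\xi'}$. The derivative of their commutator at $t=0$ is
$$AB\left((\Ad B^{-1}-1)\xi+(1-\Ad A^{-1})\xi'\right)A^{-1}B^{-1}.$$
The middle factors fill the orthogonal complement of the common centralizer of $A$ and $B$ in $\mathfrak u(n)$. By Schur's lemma this complement is $\mathfrak{su}(n)$.

Let $\psi\geq0$ be a smooth function on $\mathbb R$, supported in $[-1,1]$, with $\psi(0)=1$. For $j\geq1$ and $u\in SU(n)$ put $\phi_j(u)=\psi(j\|u-I\|^2)$, where
$$\|u-I\|^2=2n-\Tr u-\Tr u^{-1}.$$
Let $b_j>0$ be the integral of $\phi_j$ over $SU(n)$, and let $w_j=\phi_j\circ R$. By (a), $\int w_j\,d\rho\leq Cb_j$. By (b), for every compact neighborhood $W$ of $\rho_0$ the image of $d\rho|_W$ under $R$ has density at least some $\kappa_W>0$ near $I$. Hence $\int_Ww_j\,d\rho\geq\kappa_Wb_j$ for large $j$.

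Let $\nu_j$ be the probability measure proportional to $w_j\,d\rho$, and let $\mu_n$ be the weak limit of a subsequence of $(\nu_j)$. It is a probability measure supported on $R^{-1}(I)$. Since $\mu_n(W)\geq\kappa_W/C>0$ for every $W$, its support contains $\rho_0$. This proves (2).

Any two loops in $F$ can be drawn in $F_0$, and their bracket can be computed there. By Lemma \ref{haar}, $\int\tau_{[\alpha,\beta]}\,d\nu_j=0$ for all $j$. Passing to the limit gives (1).
\qed\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
Let
$$S_m(y_1,\dots,y_m)=\sum_{\omega}\operatorname{sgn}(\omega)\,y_{\omega(1)}\cdots y_{\omega(m)},$$
where $\omega$ runs over all permutations of $\{1,\dots,m\}$. By the Amitsur--Levitzki theorem, \cite{AL}, for $n\geq2$ the polynomial $S_{2n-2}$ vanishes identically on complex matrices of size less than $n$, but not on those of size $n$.

Let $\rho_n$ be an irreducible representation in the support of $\mu_n$. By Burnside's theorem, $\rho_n(\pi)$ spans the algebra of $n\times n$ matrices. Since $S_{2n-2}$ is multilinear, there are $\gamma_1,\dots,\gamma_{2n-2}\in\pi$ such that the element
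$$P_n=S_{2n-2}(\gamma_1,\dots,\gamma_{2n-2})\in\Z\pi$$
satisfies $\rho_n(P_n)\neq0$. Put $P_1=1$. Let $P\mapsto P^*$ be the linear extension of $\gamma\mapsto\gamma^{-1}$ to $\Z\pi$, and let
$$z_n=|P_nP_n^*|.$$
This is an integral combination of loops, and it lies in $\g^+$ because $(P_nP_n^*)^*=P_nP_n^*$. For every unitary representation $\rho$,
$$\tau_{z_n}(\rho)=\Tr\left(\rho(P_n)\rho(P_n)^*\right)=\|\rho(P_n)\|^2.$$
This continuous function is non-negative. It vanishes on all representations of dimension less than $n$, and it is positive at $\rho_n$. Therefore
$$f_m(z_n)=0\ \text{ for } m<n,\qquad f_n(z_n)>0.$$

Suppose that a finite sum $\sum_{n\geq m}a_nz_n$ belongs to $[\g,\g]$. Applying $f_m$ gives $a_m=0$. Hence $z_1,z_2,\dots$ are linearly independent in $\g/[\g,\g]$ for $\K=\C$. Abelianization commutes with extension of scalars, so the same holds for $\K=\Q$, and then for every $\K$. Since $[\g^+,\g^+]\subset[\g,\g]$, these elements are independent in $\g^+/[\g^+,\g^+]$ too. Finally, every generating set of a Lie algebra spans its abelianization.
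\qed

%
\section{Proof of Theorem \ref{ab}}
\label{s-proof2}
%

Bracketing with the powers of a simple loop amounts to multiplication by power sums, and the theorem follows from the identities among them. (For a description of Dehn twists in terms of a completion of $\g$, see \cite{KK}.)

Let $c$ be an oriented simple closed curve, and let $\gamma$ be a curve which crosses it transversely at $m\geq1$ points $q_1,\dots,q_m$, with signs $\ve_i=\ve(q_i;c,\gamma)$. Put $\Lambda=\K[t_1^{\pm1},\dots,t_m^{\pm1}]$. Let $\Phi:\Lambda\to\g$ be the linear map which sends $t_1^{k_1}\cdots t_m^{k_m}$ to the loop obtained from $\gamma$ by inserting $c^{k_i}$ at $q_i$ for every $i$. Let
$$p_N=\sum_{i=1}^m\ve_it_i^N.$$
In particular, $\Phi(1)=\gamma$, and $p_0$ is the algebraic intersection number $c\cdot\gamma$.

\begin{lemma}\label{power}
(1) $[c^N,\Phi(v)]=N\,\Phi(p_Nv)$ for all $v\in\Lambda$ and $N\geq1$.\\
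(2) If $c\cdot\gamma\neq0$, then $\gamma\in\sum_{N\geq N_0}[c^N,\g]$ for every $N_0\geq1$.\\
(3) If $c\cdot\gamma=0$, then $T_c(\gamma)-\gamma\in[\g,\g]$, where $T_c$ is the Dehn twist about $c$.
\end{lemma}

\begin{proof}
(1) We may assume that $v$ is a monomial. Choose an annulus $c\times[-1,1]$ which meets $\gamma$ in the $m$ arcs $\{q_i\}\times[-1,1]$. Represent $\Phi(v)$ by making all the insertions in $c\times[\frac12,1]$. Represent $c^N$ by a curve in $c\times(-\frac12,\frac12)$ which always advances along $c$. It meets the $i$th arc in $N$ points. Each of them has sign $\ve_i$ and contributes the loop $\Phi(t_i^Nv)$ to (\ref{e-bracket}).

(2) Write $\prod_i(T-t_i)=\sum_{j=0}^ma_jT^j$. Then $a_0$ is invertible in $\Lambda$, and $\sum_ja_jp_{k+j}=0$ for every $k$. By downward induction on $k$, the ideal generated by the $p_N$ with $N\geq N_0$ contains $p_k$ for all $k\geq0$. Since $p_0$ is a non-zero constant, this ideal contains $1$. Now apply $\Phi$ and use (1).

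(3) Here $m=2l$, and we can number the points so that $\ve_i=1$ exactly for $i\leq l$. Let $J\subset\Lambda$ be the ideal generated by $p_1,\dots,p_l$. Modulo $J$, the first $l$ power sums of $t_1,\dots,t_l$ agree with those of $t_{l+1},\dots,t_{2l}$. By Newton's identities their elementary symmetric functions agree too, so
$$t_1\cdots t_l\equiv t_{l+1}\cdots t_{2l}\pmod J.$$
Thus $v=\prod_it_i^{\ve_i}$ satisfies $v^{\pm1}-1\in J$. We have $T_c(\gamma)=\Phi(v^{\pm1})$, with the sign depending on the handedness of the twist, and $\Phi(J)\subset[\g,\g]$ by (1).
\end{proof}

\noindent{\bf Proof of Theorem \ref{ab}:}
(1) The intersection form of $F$ is non-degenerate, and $H_1(F;\Z)$ is generated by non-separating simple closed curves. So a loop $\gamma$ which is not null-homologous has $c\cdot\gamma\neq0$ for one such curve $c$, and Lemma \ref{power}(2) applies.

(2) By (1), the null-homologous loops span $\g/[\g,\g]$. Their classes are fixed by every Dehn twist $T_c$. This is clear for a loop disjoint from $c$, and otherwise it is Lemma \ref{power}(3). Dehn twists generate the mapping class group, cf. \cite[Ch. 4]{FM}.
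\qed

%
\section{Proofs of Proposition \ref{image} and of Theorems \ref{ideals} and \ref{aut}}
\label{s-proof3}
%

Throughout this section $F$ is closed and of genus at least two.\medskip

\noindent{\bf Proof of Proposition \ref{image}:}
Let $\tilde F\to F$ be the universal abelian cover, with deck group $H=H_1(F;\Z)$. By Theorem \ref{ab}(1), $f$ vanishes on all loops which are not null-homologous. Hence every generic curve $\alpha$ with $f(\alpha)\neq0$ lifts to a closed curve $\tilde\alpha$ in $\tilde F$. Choose such an $\alpha$ for which $\tilde\alpha$ has the fewest double points. Then $f$ vanishes on the projection of each half of $\tilde\alpha$.

The preimage of $c$ in $\tilde F$ is a locally finite family of disjoint embedded lines, indexed by the infinite set $H/\Z[c]$. One of them, $L$, is disjoint from $\tilde\alpha$. Join $\tilde\alpha$ to $L$ by an embedded arc which avoids the double points and whose interior misses both curves. Thicken this arc to a thin rectangle which meets $\tilde\alpha$ exactly in its left side and $L$ exactly in its right side, with $\tilde\alpha$ running upwards. Orient $c$ so that $L$ also runs upwards along the rectangle.

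Now replace these two sides by the two diagonals of the rectangle, and round the corners. The resulting line follows $L$ to the bottom right corner and crosses to the top left corner. It then runs around $\tilde\alpha$ to the bottom left corner, crosses to the top right corner, and continues along $L$. Its double points are those of $\tilde\alpha$ and the center $o$ of the rectangle.

Let $Z$ be the union of $\tilde\alpha$ and the rectangle, and let $t=[c]\in H$. The deck transformation $t$ preserves $L$. For all large $N$ the compact sets $t^{jN}Z$, $j\in\Z$, are pairwise disjoint. Making the above replacement in all of them yields a $t^N$-invariant immersed line $\tilde\gamma$. One period of it projects to a closed curve $\gamma$ in $F$ of homology class $N[c]$. Make $\gamma$ generic by a $C^1$-small perturbation. This does not change the double points of $\tilde\gamma$, since $\tilde\gamma/\langle t^N\rangle$ is already a generic closed curve in $\tilde F/\langle t^N\rangle$.

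We compute $D_f(\gamma)$ by (\ref{e-D}). A double point of $\gamma$ can contribute only if one of the two halves at it is null-homologous. That half lifts to a closed subarc of $\tilde\gamma$, while the other half has class $N[c]\neq0$ and is killed by $f$. So the contributions come from the double points of $\tilde\gamma$ modulo $t^N$. At a double point of $\tilde\alpha$, the null-homologous half is the projection of a half of $\tilde\alpha$, and $f$ vanishes on it. At $o$, the two halves are homotopic to $\alpha$ and to $c^N$. Therefore
$$D_f(\gamma)=\pm f(\alpha)\,c^N,$$
and $f(\alpha)\neq0$.
\qed\medskip

For the next lemma we need two known results. By \cite{Et}, the center of $\g$ is $\K\one$. (This is proved there over $\C$, and the center commutes with extension of scalars.) By \cite{St}, $\pi$ is conjugacy separable: any two non-conjugate elements remain non-conjugate in some finite quotient.

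\begin{lemma}\label{centralizer}
If $x\in\g$ commutes with all loops which are not null-homologous, then $x\in\K\one$.
\end{lemma}

\begin{proof}
It is enough to show that $[x,\beta]=0$ for every null-homologous $\beta\in\pi$. Choose a finite quotient $Q$ of $\pi$ in which the finitely many conjugacy classes occurring in $[x,\beta]$ remain distinct. Let $q$ be the induced map from $\g$ to the vector space spanned by the conjugacy classes of $Q$. The kernel of $\pi\to Q$ has finite index, so it contains an element $d$ which is not null-homologous.

Let $\alpha$ be a loop occurring in $x$, drawn away from the base point and transversely to $\beta$ and $d$. Compute $[\alpha,\beta d^j]$ by (\ref{e-bracket}), for $j\geq1$. Since $d$ is trivial in $Q$, the intersections of $\alpha$ with $\beta$ contribute $q([\alpha,\beta])$ to its image under $q$. For the same reason, each of the $j$ copies of $d$ contributes one and the same element, which does not depend on $j$. Summing over $\alpha$, we get
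$$q([x,\beta d^j])=q([x,\beta])+jv,$$
with $v$ independent of $j$. The left side vanishes for $j=1,2$ by our assumption. Hence $q([x,\beta])=0$, and $[x,\beta]=0$ by the choice of $Q$.
\end{proof}

\begin{lemma}\label{choice}
For every $s\geq0$ there is an invariant functional $f\neq0$ which vanishes on $V_s$.
\end{lemma}

\begin{proof}
The loops spanning $V_s$ form finitely many orbits of the mapping class group. Indeed, there are finitely many possibilities for a generic curve with at most $s$ double points together with its regular neighborhood, and finitely many ways to complete such a neighborhood to a closed surface of a given genus. By Theorem \ref{ab}(2), the image of $V_s$ in $\g/[\g,\g]$ is finite dimensional. By Theorem \ref{main}, it is a proper subspace.
\end{proof}

\noindent{\bf Proof of Theorem \ref{ideals}:}
Let $f$ be as in Lemma \ref{choice}. Then $f(\one)=0$, and by Lemma \ref{der} the derivation $D_f$ vanishes on $V_s$ and hence on $\g_s$. Let $\mathfrak a\subset\g_s$ be an ideal of $\g$. For $x\in\mathfrak a$ and $y\in\g$,
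$$0=D_f([x,y])=[D_f(x),y]+[x,D_f(y)]=[x,D_f(y)].$$
Thus the centralizer $\mathfrak c$ of $\mathfrak a$ contains $D_f(\g)$. By Proposition \ref{image}, it contains all high powers of every suitably oriented non-separating simple closed curve. Being the centralizer of an ideal, $\mathfrak c$ is an ideal. So by Lemma \ref{power}(2) it contains every loop which is not null-homologous. By Lemma \ref{centralizer}, $\mathfrak a\subset\K\one$.
\qed\medskip

\noindent{\bf Proof of Theorem \ref{aut}:}
Let $f$ again be as in Lemma \ref{choice}. By Lemma \ref{der}, $D_f$ is a locally nilpotent derivation which vanishes on $V_s$. Hence $E=\exp D_f$ is an automorphism of $\g$ fixing $V_s$ pointwise. It is non-trivial, because $\log E=D_f\neq0$ by Proposition \ref{image}. By Theorem \ref{ab}(2), $f$ is invariant under the mapping class group, so (\ref{e-D}) shows that $D_f$ and $E$ commute with that group.

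Suppose that $E$ permutes the loops. The orbit of a loop under $E$ spans a finite dimensional space on which $E$ is unipotent. This orbit is therefore finite, and $E$ has finite order on its span. A unipotent operator of finite order in characteristic zero is the identity. So $E$ fixes every loop, which is a contradiction.
\qed

\end{document}
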